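\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\dee}{\,{\rm d}}
\newcommand{\loc}{{\rm loc}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\one}{\mathbf{1}}

\begin{document}
\title{Pointwise Equivalence of Time-Fractional\\
Nonlinear Diffusion and Its Elliptic Resolvent}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that nonnegative solutions of $\partial_t^\alpha(u-u_0)+Lu^m=0$, where $0<\alpha<1$, $m>0$ and $m\ne1$, satisfy
$$
c_1J_{c_2t^\alpha}u_0\le u(t)\le c_3J_{c_4t^\alpha}u_0
$$
pointwise in space and on the whole time axis. Here $V=J_\tau u_0$ solves the elliptic equation $V+\tau LV^m=u_0$, and $-L$ is the generator of any symmetric sub-Markovian semigroup. The constants depend only on $\alpha$ and $m$. The estimate extends to general kernels with long memory, and it is false for $m=1$ and for $\alpha=1$. As a first application, we identify the large-time limit of $t^\alpha u^m$ for every such operator and every nonnegative datum. As a second, for the Laplacian in $\R^N$ or in a bounded smooth domain, with $N\ge3$ and $m$ above a critical exponent, we show that $t^\alpha u^m$ is comparable at all times to the Green potential of $u_0$ truncated at an explicit radius.
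\end{abstract}

\section{Introduction}

We seek matching upper and lower pointwise bounds for nonnegative solutions of
\begin{equation}\label{P}\tag{P}
\partial_t\bigl(k*[u-u_0]\bigr)+Lu^m=0\quad\mbox{in }X\times(0,\infty),
\qquad u_0\ge0,
\end{equation}
where $m>0$ and $*$ is convolution in time over $(0,t)$. The model case is $L=-\Delta$ and $k(t)=g_{1-\alpha}(t):=t^{-\alpha}/\Gamma(1-\alpha)$, $0<\alpha<1$, for which \eqref{P} reads $\partial_t^\alpha(u-u_0)=\Delta u^m$.

In general, $X$ is a $\sigma$-finite measure space with $L^2(X)$ separable, and $L$ is a \emph{Dirichlet operator}. This means that $L$ is nonnegative and self-adjoint in $L^2(X)$, and that $0\le g\le1$ implies $0\le e^{-sL}g\le1$. Examples are symmetric divergence form operators with measurable coefficients in arbitrary open sets, the restricted, spectral and censored fractional Laplacians, and Laplacians on manifolds, graphs and fractals. On the kernel we assume:
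\begin{itemize}
\item[(K1)] $k\in L^1_\loc([0,\infty))$ is positive and nonincreasing, and $k*\ell=1$ for some $\ell\in L^1_\loc([0,\infty))$;
\item[(K2)] $t^ak(t)$ is nondecreasing for some $a\in(0,1)$.
\end{itemize}
Condition (K1) is customary (see \cite{A,VZ}), and (K2) says that the memory is long. Both hold for $g_{1-\alpha}$ with $a=\alpha$, and for multi-term and distributed order derivatives with orders in $(0,a]$.

Put $p:=m+1$ and $q:=(m+1)/m$. For $y\in L^q(X)$ and $\eta\in L^p(X)$, we write $Ly=\eta$ if $\int_X yL\zeta=\int_X\eta\zeta$ for all $\zeta\in D(L)$ with $\zeta,L\zeta\in L^1\cap L^\infty$.

\begin{definition}\label{D}
Let $0\le u_0\in L^p(X)$.
\begin{itemize}
\item[(i)] A nonnegative $u\in L^p_\loc([0,\infty);L^p(X))$ is a solution of \eqref{P} if $w:=\ell*u^m$ satisfies $Lw(t)=u_0-u(t)$ for a.e.\ $t>0$.
\item[(ii)] For $\tau>0$, the resolvent $J_\tau u_0$ is the nonnegative $V\in L^p(X)$ with $\tau LV^m=u_0-V$. We set $W_\tau=W_\tau[u_0]:=\tau V^m$, so that
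\begin{equation}\label{E}\tag{E}
LW_\tau+(W_\tau/\tau)^{1/m}=u_0.
\end{equation}
\end{itemize}
\end{definition}

Both problems have unique solutions, which depend monotonically and continuously on $u_0$ (Proposition~\ref{P:wp}). For an arbitrary measurable $u_0\ge0$, we define $u$, $J_\tau u_0$ and $W_\tau$, with values in $[0,\infty]$, as the limits along nonnegative data in $L^p(X)$ increasing to $u_0$. In the model case, the $H^{-1}$-solutions with data in $L^{m+1}\cap H^{-1}$ used in \cite{A,BGI,K} satisfy Definition~\ref{D}, as one sees by convolving the equation with $\ell$.

Well-posedness for problems of type \eqref{P} is due to Akagi \cite{A}, Wittbold, Wolejko, and Zacher \cite{WWZ}, and Kametaka and Kawakami \cite{KK}, among others. For $m=1$, subordination writes $u$ as an average of $e^{-sL}u_0$ (see \cite{BM}), and the pointwise and large-time behavior is well understood \cite{CKKW,CQW,KSVZ}. Still in the linear case, Li \cite{Li} showed that solutions converge to the resolvent as $\alpha\to0$.

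No representation formula is available for $m\ne1$. Vergara and Zacher \cite{VZ} proved decay estimates for Lebesgue norms. Bonforte, Gualdani, and Ibarrondo \cite{BGI} obtained smoothing effects and the sharp decay rate $t^{-\alpha/m}$ for operators whose Green function obeys suitable bounds. They also proved a global Harnack principle in bounded smooth domains, for $m$ above the Sobolev exponent and for data bounded below by a power of the distance to the boundary. They observed that memory makes $u$ behave like the solution of an elliptic problem which retains $u_0$. G\'omez-Castro, P{\l}ociniczak, and V\'azquez \cite{GPV} constructed the self-similar solutions in $\R^N$ and described their singularities, supports and tails. Most recently, Kametaka \cite{K} proved by an entropy method that
\begin{equation}\label{eq:K}
t^\alpha u^m(t)\to\frac{(-\Delta)^{-1}u_0}{\Gamma(1-\alpha)}\quad\mbox{in }L^r(\Omega),\quad 1\le r<\infty,
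\end{equation}
as $t\to\infty$. There $\Omega\subset\R^N$ is bounded and smooth, $N\ge3$, and $u_0\in L^{p_0}(\Omega)$ with $p_0>N/2$ and $p_0\ge m+1$.

These results leave open the basic question of how large $u(x,t)$ is for a given datum, point and time. Our main theorem reduces this question completely to the elliptic equation \eqref{E}.

\begin{theorem}\label{T1}
Let $m>0$, $m\ne1$, and assume {\rm(K1)} and {\rm(K2)}. There are positive constants $c_1,\dots,c_4$, depending only on $a$ and $m$, such that for every Dirichlet operator $L$, every measurable $u_0\ge0$, and a.e.\ $t>0$,
\begin{equation}\label{eq:main}
c_1J_{c_2/k(t)}u_0\le u(t)\le c_3J_{c_4/k(t)}u_0\quad\mbox{a.e.\ in }X.
\end{equation}
More precisely, for every $\delta\in(0,1/2]$,
\begin{equation}\label{eq:mainW}
(1-\delta)\,W_{c_\delta/k(t)}\le\frac{u^m(t)}{k(t)}\le C\,W_{2^m/k(t)}\quad\mbox{a.e.\ in }X,
\end{equation}
where $C$ depends only on $a,m$, and $c_\delta>0$ only on $a,m,\delta$.
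\end{theorem}

The first application extends \eqref{eq:K}, for $m\ne1$, to all operators and all data. Let $Gu_0:=\int_0^\infty e^{-sL}u_0\dee s\in[0,\infty]$ be the Green potential of $u_0$. Limits in $t$ are taken outside a null set.

\begin{theorem}\label{T2}
In the setting of Theorem~\ref{T1}, suppose that $k(t)\to0$ as $t\to\infty$. Then $u^m(t)\le Ck(t)Gu_0$, and
$$
\lim_{t\to\infty}\frac{u^m(x,t)}{k(t)}=Gu_0(x)\quad\mbox{for a.e. }x\in X,
$$
whether $Gu_0(x)$ is finite or not. If $Gu_0\in L^r(X)$ with $0<r<\infty$, then $u^m(t)/k(t)\to Gu_0$ in $L^r(X)$ and $k(t)^{-1/m}u(t)\to(Gu_0)^{1/m}$ in $L^{mr}(X)$.
\end{theorem}

The second application is an explicit formula valid at all times. Let $N\ge3$, let $\Omega$ be $\R^N$ or a bounded smooth domain, and let $L=-\Delta$ with the Dirichlet condition and Green function $G(x,y)$. Set
$$
\begin{array}{llll}
d(x):={\rm dist}(x,\partial\Omega),& d_R(x):=d(x)+R,& m_\Omega:=\frac{N-1}{N+1}&\mbox{if $\Omega$ is bounded},\\[3pt]
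d(x):=1,& d_R(x):=1,& m_\Omega:=\frac{N-2}{N}&\mbox{if }\Omega=\R^N.
\end{array}
$$
Define the averages of the datum and the intrinsic radius by
$$
\begin{aligned}
M(x,R)&:=\frac{1}{R^Nd_R(x)}\int_{\Omega\cap B_R(x)}u_0(y)d(y)\dee y,\\
\rho_\tau(x)&:=\sup\{R>0:\ R^2\le\tau M(x,R)^{m-1}\},
\end{aligned}
$$
with $\sup\emptyset=0$, and $0^{m-1}=\infty$ if $m<1$. Finally, put
$$
P_\tau(x):=\int_{\Omega\cap\{|y-x|<\rho_\tau(x)\}}G(x,y)u_0(y)\dee y.
$$

\begin{theorem}\label{T3}
Let $m>m_\Omega$, $m\ne1$, and assume {\rm(K1)} and {\rm(K2)}. Let $u_0\ge0$ be nontrivial, with $u_0d$ integrable on bounded subsets of $\Omega$. Then
$$
c\,k(t)P_{c/k(t)}(x)\le u^m(x,t)\le C\,k(t)P_{C/k(t)}(x)\quad\mbox{a.e.\ in }\Omega\times(0,\infty),
$$
where $c,C>0$ depend only on $a$, $m$ and $\Omega$.
\end{theorem}

\begin{remark}
\begin{itemize}
\item[(i)] Theorem~\ref{T1} includes the very fast diffusion range and needs no heat kernel or Green function bounds. It shows that, up to constants, the memory kernel affects the solution only through the clock $\tau=1/k(t)$.
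\item[(ii)] Both the nonlinearity and the long memory are needed. The lower bound in \eqref{eq:main} fails for $m=1$ and for the classical time derivative, and the upper bound forces an integrated form of (K2). See Section~\ref{S6}.
\item[(iii)] Let $k=g_{1-\alpha}$ and $m>1$. Theorem~\ref{T3} determines the arrival time of the free boundary up to a constant factor. With $\tau_*(x):=\inf_{R>0}R^2M(x,R)^{1-m}$, we have $u=0$ a.e.\ on $\{t^\alpha<c\tau_*(x)\}$ and $u>0$ a.e.\ on $\{t^\alpha>C\tau_*(x)\}$. In $\R^N$ it also determines the life span. With $\tau_\infty:=\liminf_{R\to\infty}R^2M(0,R)^{1-m}$, the function $u^m$ is locally integrable for $t^\alpha<c\tau_\infty$, and $u=\infty$ for $t^\alpha>C\tau_\infty$. For the classical counterparts see \cite{AC,BCP,V}.
\item[(iv)] For $u_0\notin L^{m+1}$, the theorems concern the monotone limit defined above. We make no claim about uniqueness among all distributional solutions.
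\end{itemize}
\end{remark}

The proofs are carried out on $w=\ell*u^m$, which solves the dual equation $\partial_t(k*w)=(u_0-Lw)^m$. Dual equations go back to Pierre \cite{P} and underlie the Green function method of \cite{BV,BGI}. Since $w$ increases in time, memory gives $u^m\ge kw$, so $w(t)$ is a subsolution of \eqref{E}. A dilation argument in the spirit of B\'enilan and Crandall \cite{BC}, whose version for $g_{1-\alpha}$ appears in \cite{BGI}, bounds $u^m$ from above. This settles the case $m<1$.

The main difficulty is the lower bound for $m>1$. One must show that the solution reaches every point reached by the resolvent, without any geometric information on $L$. We read the dual equation as a Bellman equation in which the speed of a Markov process is controlled (see \cite{Kr} for this point of view). The key step is the choice of the control. It is the pressure $(J_\tau u_0)^{m-1}$ of the elliptic solution, multiplied by an exponential weight whose horizon depends on the point under consideration.

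Section~\ref{S2} contains the facts about kernels that we use. In Section~\ref{S3} we prove the estimates when $X$ is finite. Section~\ref{S4} transfers them to general $X$ and proves Theorems~\ref{T1} and \ref{T2}. Theorem~\ref{T3} is proved in Section~\ref{S5}, and Section~\ref{S6} gives the counterexamples.

\section{Preliminaries}\label{S2}

Only (K1) is used in this section. The function
$$
\Phi(\lambda):=\lambda\int_0^\infty e^{-\lambda t}k(t)\dee t
=k(\infty)+\int_{(0,\infty)}(1-e^{-\lambda t})\,(-{\rm d}k(t))
$$
is a Bernstein function. By \cite[Theorem~5.2]{SSV}, there is a convolution semigroup $(\nu_s)_{s\ge0}$ of sub-probability measures on $[0,\infty)$ with Laplace transforms $e^{-s\Phi}$. The measure $U:=\int_0^\infty\nu_s\dee s$ has transform $1/\Phi$, so $k*U=1$. Convolving with $\ell$ gives
\begin{equation}\label{eq:pot}
\ell(t)\dee t=\int_0^\infty\nu_s({\rm d}t)\dee s.
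\end{equation}
In particular $\ell\ge0$, and for $n\in\N$ the sub-probability measure $n\int_0^\infty e^{-ns}\nu_s\dee s$ has a density $h_n$. Its transform $n/(n+\Phi)$ tends to $1$, so $(h_n)$ is an approximate identity. These are the kernels of the usual Yosida approximation (cf.\ \cite{VZ}). Laplace transforms give
\begin{equation}\label{eq:yos}
k_n:=k*h_n=n(1-1*h_n),\qquad n(y-h_n*y)=h_n*F\quad\mbox{if }y=\ell*F.
\end{equation}
Let $\mathcal H$ be a Hilbert space and $F\in L^2(0,T;\mathcal H)$. Young's convolution inequality gives $\int_0^T(y,y-h_n*y)_{\mathcal H}\dee t\ge0$. By \eqref{eq:yos}, letting $n\to\infty$, we obtain
\begin{equation}\label{eq:pos}
\int_0^T(\ell*F,F)_{\mathcal H}\dee t\ge0.
\end{equation}

We need the following form of the extremum principle. Note that $\ell*F$ is continuous and vanishes at $t=0$ when $F$ is bounded.

\begin{lemma}\label{L:ext}
Let $F\in L^\infty(0,T)$ and $\widetilde F\in C([0,T])$ satisfy $F\le\widetilde F$ a.e. If $y=\ell*F$ attains a positive maximum over $[0,T]$ at $t_0$, then $\widetilde F(t_0)>0$.
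\end{lemma}
\begin{proof}
We have $t_0>0$. By \eqref{eq:yos} and the monotonicity of $k$,
$$
(h_n*\widetilde F)(t_0)\ge n(y-h_n*y)(t_0)\ge k_n(t_0)y(t_0)\ge k(t_0)y(t_0)\int_0^{t_0}h_n.
$$
In the limit, $\widetilde F(t_0)\ge k(t_0)y(t_0)>0$.
\end{proof}

\begin{lemma}\label{L:nu}
For $s\ge0$ and $t>0$, we have $1-\nu_s([0,t])\le2s\Phi(1/t)$.
\end{lemma}
\begin{proof}
Put $\pi=\nu_s([0,t])$. Then $e^{-s\Phi(1/t)}\le\pi+e^{-1}(1-\pi)$, and so $(1-e^{-1})(1-\pi)\le s\Phi(1/t)$.
\end{proof}

\section{Pointwise estimates for systems of fractional ODEs}\label{S3}

In this section $X$ is a finite set whose points have positive mass, and we write $f=u_0$. Then $L$ is a matrix with nonpositive off-diagonal entries and nonnegative row sums. Hence
\begin{equation}\label{eq:mp}
Lz(x)\ge0\quad\mbox{whenever }z(x)=\max_Xz\ge0.
\end{equation}
No constant below depends on $X$, $L$ or $f$.

\subsection{Comparison principles}

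Equation \eqref{E} is solved by minimizing $\int_X(\frac12WLW+\frac1q\tau^{-1/m}|W|^q-fW)$. By \eqref{eq:mp}, the minimizer is nonnegative, lies above every subsolution, and lies below every supersolution. Consequently $J_\tau f\le\max f$, and $W_\tau[f]$ is nondecreasing in $f$ and in $\tau$. Direct substitution gives
\begin{equation}\label{eq:scale}
W_\tau[2f]=2W_{2^{m-1}\tau}[f].
\end{equation}

\begin{lemma}\label{L:ex}
Assume {\rm(K1)}. Problem \eqref{P} has a unique continuous nonnegative solution $u$. It satisfies $u\le\max f$ and is nondecreasing in $f$.
\end{lemma}
\begin{proof}
Let $\varphi(s)=\min\{s_+,\max f\}^m$. Since $\varphi$ is bounded and continuous, Schauder's theorem gives a continuous solution of $u=f-\ell*L\varphi(u)$ on $[0,T]$. Suppose that $u$ attains a negative minimum over $X\times[0,T]$ at $(x,t_0)$. Then $f(x)-u(x,\cdot)$ has a positive maximum at $t_0$, while $L\varphi(u)(x,t_0)\le0$. This contradicts Lemma~\ref{L:ext}. A maximum above $\max f$ is excluded in the same way, using \eqref{eq:mp}. Thus $\varphi(u)=u^m$.

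Let $u,\tilde u$ be continuous nonnegative solutions with data $f\le\tilde f$. Put $z=u-\tilde u$, $e=u^m-\tilde u^m$ and $\chi=\one_{\{z>0\}}$. By \eqref{eq:yos}, $n(z-h_n*z)=k_n(f-\tilde f)-h_n*Le$. Therefore
$$
n(z_+-h_n*z_+)\le-\chi\,(h_n*Le).
$$
We integrate over $X\times(0,T)$ and let $n\to\infty$, obtaining
$$
\int_0^Tk(T-t)\|z_+(t)\|_1\dee t\le-\int_0^T\!\!\int_Xe\,L\chi\le0.
$$
The last inequality holds because $L\chi\ge0$ where $e>0$, and $L\chi\le0$ elsewhere. Hence $u\le\tilde u$. This gives uniqueness, and with it a solution on $[0,\infty)$.
\end{proof}

Write $w=w[f]=\ell*u^m$. Let $y=\ell*F$ with $F$ locally bounded on $[0,\infty)$. We call $y$ a \emph{subsolution} for the datum $f$ if $F\le(f-Ly)_+^m$ a.e., and a \emph{supersolution} if the reverse inequality holds. The function $w[f]$ is both.

\begin{lemma}\label{L:cmp}
A subsolution $y_1$ and a supersolution $y_2$ for the same datum satisfy $y_1\le y_2$.
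\end{lemma}
\begin{proof}
Suppose that $y_1-y_2$ attains a positive maximum over $X\times[0,T]$ at $(x,t_0)$. By \eqref{eq:mp}, the continuous function $(f-Ly_1)_+^m-(f-Ly_2)_+^m$ is nonpositive there. This contradicts Lemma~\ref{L:ext}.
\end{proof}

\subsection{Estimates for the time derivative}

From now on we assume (K2) and $m\ne1$. Put $\gamma:=a/|m-1|$, and let $\widehat w:=w[f]$ if $m<1$ and $\widehat w:=w[2f]$ if $m>1$. In both cases $w\le\widehat w$.

\begin{lemma}\label{L:lip}
The function $w$ is locally Lipschitz in $t\in(0,\infty)$, and for a.e.\ $t>0$,
$$
0\le t\,w'(t)\le\gamma\widehat w(t),\qquad u^m(t)=(k*w')(t).
$$
\end{lemma}
\begin{proof}
For $s>0$, the function $w((t-s)_+)$ is a subsolution. So $w$ is nondecreasing, by Lemma~\ref{L:cmp}. Since $k*w=1*u^m$, it follows that $u^m=k*{\rm d}w$ a.e.

Let $\lambda>1$ and $y(t)=w(\lambda t)$. Then $y=\ell*F$ with $F=k*{\rm d}y$. By (K2) we have $k(s/\lambda)\le\lambda^ak(s)$, and so
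$$
0\le F(t)=\int_0^{\lambda t}k\Bigl(\frac{\lambda t-s}{\lambda}\Bigr)\dee w(s)\le\lambda^au^m(\lambda t)=\lambda^a(f-Ly(t))^m
$$
for a.e.\ $t$. With $\theta=\lambda^{a/(m-1)}$, this says that $\theta y$ is a subsolution for the datum $\theta f$. Hence
$$
\theta\,w(\lambda t)\le w[\theta f](t).
$$
If $m<1$, then $\theta<1$, and we get $w(\lambda t)\le\lambda^\gamma w(t)$. If $m>1$ and $\theta=\lambda^\gamma\le2$, then by convexity $(2-\theta)w[f]+(\theta-1)w[2f]$ is a supersolution for $\theta f$, and so it dominates $w[\theta f]$. In both cases, for $\lambda$ close to $1$,
$$
0\le w(\lambda t)-w(t)\le(\lambda^\gamma-1)\widehat w(t).
$$
Since $w$ is continuous at $t=0$, all assertions follow.
\end{proof}

\begin{proposition}\label{P:up}
Let $A:=2+2\gamma/(1-a)$ and $B:=A+3$. For $t>0$ and $0<\delta\le1/2$,
\begin{equation}\label{eq:fine}
w(t)\le\frac{u^m(t)}{k(t)}\le w(t)+\delta^{-a}\bigl(w(t)-w(\delta t)\bigr)+A\delta^{1-a}\widehat w(t).
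\end{equation}
Moreover,
\begin{equation}\label{eq:up}
u^m(t)\le Bk(t)\widehat w(t),\qquad w(t)\le W_{1/k(t)},\qquad\widehat w(t)\le2W_{2^m/k(t)}.
\end{equation}
If $m<1$, then also $w(t)\ge W_{1/(Bk(t))}$.
\end{proposition}
\begin{proof}
By (K1) and (K2), $k$ is continuous and $1\le k(t-s)/k(t)\le(1-s/t)^{-a}$ for $0<s<t$. So Lemma~\ref{L:lip} gives, for a.e.\ $t$,
$$
w(t)\le\frac{u^m(t)}{k(t)}\le\int_0^t(1-s/t)^{-a}w'(s)\dee s.
$$
We split the integral at $\delta t$ and $(1-\delta)t$. The three parts are at most
$$
(1+2\delta)w(t),\qquad\delta^{-a}\bigl(w(t)-w(\delta t)\bigr),\qquad\frac{2\gamma}{1-a}\delta^{1-a}\widehat w(t).
$$
This proves \eqref{eq:fine}, for every $t$ by continuity. The choice $\delta=1/2$ gives the first inequality in \eqref{eq:up}.

Since $f-Lw(t)=u(t)\ge(k(t)w(t))^{1/m}$, the vector $w(t)$ is a subsolution of \eqref{E} with $\tau=1/k(t)$. This gives the second inequality. The third follows from it, applied to $2f$ if $m>1$, and \eqref{eq:scale}. If $m<1$, then $f-Lw(t)\le(Bk(t)w(t))^{1/m}$, so $w(t)$ is a supersolution of \eqref{E} with $\tau=1/(Bk(t))$.
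\end{proof}

\subsection{The lower bound in the porous medium case $m>1$}

The next proposition is the core of the paper.

\begin{proposition}\label{P:low}
Let $m>1$ and $0<\delta<1/4$. If $t,\tau>0$ satisfy
\begin{equation}\label{eq:tau}
\tau k(t)\le\tfrac18(1-a)(m-1)\delta^{2m},
\end{equation}
then $w(t)\ge(1-4\delta)W_\tau$.
\end{proposition}
\begin{proof}
\emph{Step 1: a family of linear inequalities.}
Put $V=J_\tau f$, $W=W_\tau$ and $b=\tau V^{m-1}$. Define the matrix $\Lambda$ by $(\Lambda z)(x)=b(x)Lz(x)$. It has the same sign properties as $L$, so $e^{-\sigma\Lambda}$ has nonnegative entries and row sums at most $1$ for $\sigma\ge0$. Multiplying \eqref{E} by $b$, we get
\begin{equation}\label{eq:tc}
W+\Lambda W=bf.
\end{equation}
For any number $\psi>0$, Young's inequality gives
$$
\psi bu\le u^m+(\psi\tau)^{\frac m{m-1}}V^m=u^m+\psi(\psi\tau)^{\frac1{m-1}}W.
$$
Since $u=f-Lw$, we obtain
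\begin{equation}\label{eq:bell}
u^m+\psi\Lambda w\ge\psi\bigl\{bf-(\psi\tau)^{\frac1{m-1}}W\bigr\}\quad\mbox{in }X\times[0,\infty).
\end{equation}

\emph{Step 2: choice of the horizon.}
Fix $x\in X$. We may assume that $W(x)>0$. Set
$$
I(\sigma):=\int_0^\sigma\bigl(e^{-r\Lambda}(bf)\bigr)(x)\dee r.
$$
This function is nondecreasing and grows at most linearly. By \eqref{eq:tc} and integration by parts,
$$
(e^{-\sigma\Lambda}W)(x)=\int_0^\infty e^{-r}I'(\sigma+r)\dee r\le\int_0^\infty e^{-r}I(\sigma+r)\dee r.
$$
In particular $I\not\equiv0$. So $e^{-\delta\sigma}I(\sigma)$ attains its maximum over $[0,\infty)$ at some $S>0$. Inserting $I(\sigma+r)\le I(S)e^{\delta(\sigma+r-S)}$, we find
\begin{equation}\label{eq:hor}
(e^{-\sigma\Lambda}W)(x)\le\frac{I(S)}{1-\delta}\,e^{-\delta(S-\sigma)}\quad(\sigma\ge0),
\qquad I(S)\ge(1-\delta)W(x).
\end{equation}

\emph{Step 3: choice of the speed.}
Let
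$$
\psi(\sigma):=\frac1\tau\bigl(\delta^2e^{\delta(S-\sigma)/2}\bigr)^{m-1},
$$
and let $\sigma(s)$ solve $\sigma'=\psi(\sigma)$, $\sigma(0)=0$. It reaches the value $S$ at
$$
s_*=\int_0^S\frac{{\rm d}\sigma}{\psi(\sigma)}\le\frac{2\tau\delta^{1-2m}}{m-1}.
$$
This bound does not depend on $S$, because $m>1$. By (K2),
$$
\Phi(1/t)=\int_0^\infty e^{-r}k(rt)\dee r\le k(t)\int_0^\infty e^{-r}\max\{1,r^{-a}\}\dee r\le\frac{2k(t)}{1-a}.
$$
So Lemma~\ref{L:nu} and \eqref{eq:tau} give
\begin{equation}\label{eq:surv}
1-\delta\le\nu_s([0,t])\le1\quad\mbox{for }0\le s\le s_*.
\end{equation}

\emph{Step 4: integration.}
Put $Z(s):=(\nu_s*w)(t)=\int_{[0,t]}w(t-r)\,\nu_s({\rm d}r)\ge0$. Then $Z(0)=w(t)$. By \eqref{eq:pot} and the semigroup property,
$$
Z(s)=\int_s^\infty(\nu_r*u^m)(t)\dee r.
$$
Thus $Z$ is Lipschitz, and $Z'(s)=-(\nu_s*u^m)(t)$ a.e. For fixed $s$, we take $\psi=\sigma'(s)$ in \eqref{eq:bell}, convolve with $\nu_s$, and evaluate at $t$. By \eqref{eq:surv}, for a.e.\ $s\in(0,s_*)$,
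$$
-Z'+\sigma'\Lambda Z\ge\sigma'\bigl\{(1-\delta)bf-\delta^2e^{\delta(S-\sigma)/2}W\bigr\}.
$$
After multiplication by the nonnegative matrix $e^{-\sigma(s)\Lambda}$, the left-hand side becomes $-(e^{-\sigma(s)\Lambda}Z(s))'$. We integrate over $(0,s_*)$ and use $Z(s_*)\ge0$ and \eqref{eq:hor}. The result is
$$
\begin{aligned}
w(x,t)&\ge(1-\delta)I(S)-\delta^2\int_0^Se^{\delta(S-\sigma)/2}(e^{-\sigma\Lambda}W)(x)\dee\sigma\\
&\ge\Bigl(1-\delta-\frac{2\delta}{1-\delta}\Bigr)I(S)
\ge\bigl((1-\delta)^2-2\delta\bigr)W(x)\ge(1-4\delta)W(x).
\end{aligned}
$$
This proves the proposition.
\end{proof}

By Propositions~\ref{P:up} and \ref{P:low}, for every $m\ne1$ and $0<\delta\le1/2$ there is $c_\delta=c(a,m,\delta)>0$ such that $w(t)\ge(1-\delta)W_{c_\delta/k(t)}$ for all $t>0$. Combining this with \eqref{eq:fine} and \eqref{eq:up}, we arrive at the following statement.

\begin{proposition}\label{P:fin}
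If $X$ is finite, then for all $t>0$ and $0<\delta\le1/2$ the estimate \eqref{eq:mainW} holds with $C=2B$, and
\begin{equation}\label{eq:fineW}
\frac{u^m(t)}{k(t)}+\delta^{-a}(1-\delta)W_{c_\delta/k(\delta t)}\le\bigl(1+\delta^{-a}+2A\delta^{1-a}\bigr)W_{2^m/k(t)}.
\end{equation}
\end{proposition}

\section{Proofs of Theorems~\ref{T1} and \ref{T2}}\label{S4}

\subsection{Approximation by finite systems}

Let $L$ be any Dirichlet operator. The operators $R_\varepsilon:=(I+\varepsilon L)^{-1}$ extend to symmetric positive contractions of $L^r(X)$, $1\le r\le\infty$. For each fixed $\varepsilon>0$, the test functions in the definition of $Ly=\eta$ are exactly the functions $R_\varepsilon g$ with $g\in L^1\cap L^\infty$. Therefore
\begin{equation}\label{eq:weak}
Ly=\eta\quad\Longleftrightarrow\quad y-R_\varepsilon y=\varepsilon R_\varepsilon\eta.
\end{equation}
Fix $T>0$, put $Q=X\times(0,T)$, and let $\langle\cdot,\cdot\rangle$ be the pairing of $L^p(Q)$ and $L^q(Q)$. For $v\in L^q(Q)$ and $\eta\in L^p(Q)$, write $\A v=\eta$ if $L(\ell*v)(t)=\eta(t)$ for a.e.\ $t$. Then \eqref{P} reads $u+\A u^m=u_0$.

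\begin{lemma}\label{L:mon}
Let $\A v=\eta$. Then $\langle\eta,v\rangle\ge0$. Moreover, there are $\varepsilon_j>0$ and $\xi_j\in L^p(Q)\cap L^q(Q)$ such that $v_j:=R_{\varepsilon_j}\xi_j$ is bounded in $L^q(Q)$ and $\A v_j\to\eta$ in $L^p(Q)$.
\end{lemma}
\begin{proof}
Put $w=\ell*v$ and $S_\varepsilon=R_\varepsilon(I-R_{1/\varepsilon})$. By the mean ergodic theorem, $R_{1/\varepsilon}\eta$ converges in the reflexive space $L^p(Q)$ as $\varepsilon\to0$. By \eqref{eq:weak}, $R_{1/\varepsilon}\eta=\varepsilon(I-R_{1/\varepsilon})w\to0$ in $L^q(Q)$. So the limit is zero, and $S_\varepsilon\eta\to\eta$ in $L^p(Q)$.

Let $\xi=h_n*(I-R_{1/\varepsilon})v\in L^q(Q)$. By \eqref{eq:yos}, $\xi=n(y-h_n*y)$, where $y=(I-R_{1/\varepsilon})w=\varepsilon^{-1}R_{1/\varepsilon}\eta$. Hence $\xi\in L^p(Q)$ as well. We have
$$
R_\varepsilon\xi=h_n*S_\varepsilon v,\qquad\|R_\varepsilon\xi\|_q\le2\|v\|_q,\qquad\A R_\varepsilon\xi=h_n*S_\varepsilon\eta.
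$$
Let first $n\to\infty$ and then $\varepsilon\to0$. Then $\A R_\varepsilon\xi\to\eta$ in $L^p(Q)$, and $\langle\eta,R_\varepsilon\xi\rangle\to\langle S_\varepsilon\eta,v\rangle\to\langle\eta,v\rangle$. A diagonal sequence has the required properties, and it satisfies $\langle\A v_j,v_j\rangle\to\langle\eta,v\rangle$.

Since $2$ lies between $p$ and $q$, we have $v_j\in L^2(0,T;D(L))$. So \eqref{eq:pos} with $F=L^{1/2}v_j$ gives $\langle\A v_j,v_j\rangle\ge0$.
\end{proof}

Two solutions with the same datum satisfy $\langle u-\tilde u,u^m-\tilde u^m\rangle\le0$, by Lemma~\ref{L:mon}. Hence solutions are unique. Stability follows from a monotonicity argument of Minty type.

\begin{lemma}\label{L:stab}
Let $L_n$ be Dirichlet operators whose resolvents $R^n_\varepsilon$ converge strongly to $R_\varepsilon$ in $L^2(X)$. Let $0\le f_n\to f$ in $L^p(X)$, and let $u_n$ solve \eqref{P} for $(L_n,f_n)$. Then $u_n$ converges in $L^p(Q)$ to a solution for $(L,f)$.
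\end{lemma}
\begin{proof}
By interpolation, the resolvents converge strongly in $L^r(X)$ for $1<r<\infty$. Let $\A_n$ correspond to $L_n$, and put $\eta_n:=f_n-u_n=\A_nu_n^m$. Lemma~\ref{L:mon} gives
$$
\|u_n\|_p^p=\|u_n^m\|_q^q\le\langle f_n,u_n^m\rangle,
$$
so these norms are bounded. Along a subsequence, $u_n\rightharpoonup u$ in $L^p(Q)$, $u_n^m\rightharpoonup v$ in $L^q(Q)$, and $\|u_n\|_p^p\to E$. Passing to the weak limit in \eqref{eq:weak}, we get $\A v=\eta:=f-u$.

Take $\varepsilon_j,\xi_j,v_j$ from Lemma~\ref{L:mon}, and put $v_j^n=R^n_{\varepsilon_j}\xi_j$. As $n\to\infty$, we have $v^n_j\to v_j$ in $L^q(Q)$ and
$$
\A_nv_j^n=\varepsilon_j^{-1}(I-R^n_{\varepsilon_j})(\ell*\xi_j)\to\A v_j\quad\mbox{in }L^p(Q).
$$
From $\langle\eta_n-\A_nv_j^n,u_n^m-v_j^n\rangle\ge0$ we deduce that
$$
\liminf_{n\to\infty}\langle\eta_n,u_n^m\rangle\ge\langle\eta-\A v_j,v_j\rangle+\langle\A v_j,v\rangle.
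$$
The right-hand side tends to $\langle\eta,v\rangle$ as $j\to\infty$. Hence
$$
E=\lim_{n\to\infty}\langle f_n-\eta_n,u_n^m\rangle\le\langle u,v\rangle\le\|u\|_p\|v\|_q\le E^{1/p}E^{1/q}=E.
$$
Thus $\|u\|_p^p=E$. By uniform convexity $u_n\to u$ strongly, and so $v=u^m$. By uniqueness, the whole sequence converges.
\end{proof}

Both lemmas and the uniqueness statement also hold for \eqref{E}. In the proofs, one replaces $Q$ by $X$ and $\ell*v$ by $\tau v$, and omits $h_n$.

\begin{proposition}\label{P:wp}
For $0\le u_0\in L^p(X)$, problems \eqref{P} and \eqref{E} have unique solutions. The maps $u_0\mapsto u\in L^p(Q)$ and $u_0\mapsto J_\tau u_0\in L^p(X)$ are continuous and order preserving. Moreover, $W_\tau$ is nondecreasing in $\tau$, $J_\tau u_0\le\|u_0\|_\infty$, and \eqref{eq:mainW} and \eqref{eq:fineW} hold a.e.\ in $X$ for a.e.\ $t>0$.
\end{proposition}
\begin{proof}
By separability there are orthogonal projections $\Pi_j\to I$, strongly in $L^2(X)$, each onto the span of the indicators of finitely many disjoint sets of finite positive measure. They are positive contractions of every $L^r(X)$, so they also converge strongly in $L^p(X)$. The bounded operator
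$$
L_{\varepsilon,j}:=\varepsilon^{-1}(I-\Pi_jR_\varepsilon\Pi_j)
$$
is a Dirichlet operator. It leaves the range of $\Pi_j$ invariant, and acts there as a matrix of the type considered in Section~\ref{S3}.

As $j\to\infty$, $L_{\varepsilon,j}$ converges strongly to $\varepsilon^{-1}(I-R_\varepsilon)$. As $\varepsilon\to0$, the latter converges to $L$ in the strong resolvent sense. By separability, a diagonal sequence $L_n=L_{\varepsilon_n,j_n}$ with $j_n\to\infty$ converges to $L$ in the strong resolvent sense.

Apply Section~\ref{S3} to $L_n$ and $f_n=\Pi_{j_n}u_0$. By Lemma~\ref{L:stab}, the solutions converge to a solution $u$ for $(L,u_0)$, and the nonlinear resolvents converge to $J_\tau u_0$ in $L^p(X)$ for every $\tau$. Along a subsequence, $u_n(t)\to u(t)$ in $L^p(X)$ for a.e.\ $t$. The order properties and the inequalities of Proposition~\ref{P:fin} therefore pass to the limit. Continuity in $u_0$ is Lemma~\ref{L:stab} with $L_n=L$.
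\end{proof}

\begin{proof}[Proof of Theorem~\ref{T1}]
Let $0\le f_n\in L^p(X)$ increase to $u_0$. If $0\le g\le u_0$ and $g\in L^p(X)$, then $\min\{f_n,g\}\to g$ in $L^p(X)$. By Proposition~\ref{P:wp}, the monotone limits defining $u$ and $W_\tau$ therefore do not depend on the sequence. The inequalities \eqref{eq:mainW} and \eqref{eq:fineW} are preserved by monotone convergence. Finally, $k(t)W_{c/k(t)}=c\,(J_{c/k(t)}u_0)^m$ for every $c>0$. So \eqref{eq:mainW} with $\delta=1/2$ is \eqref{eq:main}.
\end{proof}

\subsection{The large-time limit}

Put $G_\lambda:=(\lambda+L)^{-1}$, so that $G_\lambda u_0\uparrow Gu_0$ as $\lambda\downarrow0$.

\begin{lemma}\label{L:G}
For every measurable $u_0\ge0$, we have $W_\tau\uparrow Gu_0$ as $\tau\to\infty$. If $m>1$, then for all $\lambda,\tau>0$,
\begin{equation}\label{eq:lin}
W_\tau\ge G_\lambda u_0-(\lambda\tau)^{-\frac1{m-1}}G_\lambda1.
\end{equation}
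\end{lemma}
\begin{proof}
By monotone convergence we may assume that $u_0\in L^1\cap L^\infty$. Put $V=J_\tau u_0\le\|u_0\|_\infty$ and $\beta=(\lambda\tau)^{1/(1-m)}$. By \eqref{eq:weak},
$$
W_\tau=G_\lambda u_0+G_\lambda D,\qquad D:=\lambda W_\tau-V=\beta^{1-m}V^m-V.
$$
Recall that $G_\lambda1\le1/\lambda$.

Let $m>1$. Then $D\ge-\beta$. This gives \eqref{eq:lin}, and so $\lim_{\tau\to\infty}W_\tau\ge G_\lambda u_0$. For fixed $\tau$ and small $\lambda$, we have $\beta\ge\|u_0\|_\infty$ and thus $D\le0$. Hence $W_\tau\le Gu_0$.

Let $m<1$. Then $D\le\beta$, and $\beta/\lambda\to0$ as $\lambda\to0$. Hence $W_\tau\le Gu_0$. For fixed $\lambda$ and large $\tau$, we have $\beta\ge\|u_0\|_\infty$ and thus $D\ge0$. Hence $\lim_{\tau\to\infty}W_\tau\ge G_\lambda u_0$.

In both cases we conclude by letting $\lambda\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T2}]
The bound $u^m\le Ck\,Gu_0$ follows from \eqref{eq:mainW} and Lemma~\ref{L:G}. Fix $j\in\N$ and a rational $\delta\in(0,1/2]$. For large $t$ we have $c_\delta/k(t)\ge c_\delta/k(\delta t)\ge j$. By \eqref{eq:mainW}, \eqref{eq:fineW} and Fubini's theorem, for a.e.\ $x$ and a.e.\ large $t$,
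$$
\begin{gathered}
(1-\delta)W_j(x)\le\frac{u^m(x,t)}{k(t)},\\
\frac{u^m(x,t)}{k(t)}+\delta^{-a}(1-\delta)W_j(x)\le(1+\delta^{-a}+2A\delta^{1-a})Gu_0(x).
\end{gathered}
$$
Let $t\to\infty$ and then $j\to\infty$. The lower limit of $u^m(x,t)/k(t)$ is at least $(1-\delta)Gu_0(x)$. If $Gu_0(x)<\infty$, the upper limit is at most $(1+(2A+1)\delta^{1-a})Gu_0(x)$. Letting $\delta\to0$ gives the pointwise limit. The remaining assertions follow by dominated convergence.
\end{proof}

\section{Proof of Theorem~\ref{T3}}\label{S5}

In this section, $c$ and $C$ denote positive constants depending only on $m$ and $\Omega$, and all spatial integrals are taken over subsets of $\Omega$. Since $P_\tau$ is nondecreasing in $\tau$, Theorem~\ref{T1} reduces Theorem~\ref{T3} to the elliptic estimate
\begin{equation}\label{eq:ell}
cP_{c\tau}\le W_\tau\le CP_{C\tau},\qquad\tau>0.
\end{equation}
For related estimates of semilinear equations by Green potentials, see \cite{GV}.

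\subsection{Linear estimates}

Let $G^R$ denote both $(R^{-2}-\Delta)^{-1}$ and its kernel. With $r=|x-y|$, we have
\begin{gather}
G(x,y)\asymp r^{2-N}\frac{d(x)d(y)}{d_r(x)^2},\qquad
|\nabla_xG(x,y)|\le Cr^{1-N}\frac{d(y)}{d_r(y)},\label{eq:G1}\\
G(x,z)G(z,y)\le CG(x,y)\bigl(|x-z|^{2-N}+|z-y|^{2-N}\bigr),\label{eq:3G}\\
cG(x,y)\one_{\{r<R\}}\le G^R(x,y)\le CG(x,y)e^{-cr/R}.\label{eq:G2}
\end{gather}
These are elementary in $\R^N$. In a bounded smooth domain, \eqref{eq:G1} is due to Gr\"uter and Widman \cite{GW} and Zhao \cite{Z}, and \eqref{eq:3G} is the 3G theorem \cite[Chapter~6]{CZ}. For \eqref{eq:G2}, recall from \cite{D,Zh} that the Dirichlet heat kernel is bounded above for all $s>0$, and below for $s\le({\rm diam}\,\Omega)^2$, by expressions of the form
$$
C\min\{1,d(x)d(y)/s\}\,s^{-N/2}e^{-cr^2/s}.
$$
Multiply by $e^{-s/R^2}$. Integration over $(r^2/2,r^2)$ gives the lower bound in \eqref{eq:G2}. Integration over $(0,\infty)$, with $s/R^2+cr^2/(2s)\ge\sqrt{2c}\,r/R$, gives the upper bound.

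Put $\vartheta(x,R):=R^2d(x)/d_R(x)$ and $I_R(x):=\int_{B_R(x)}G(x,y)u_0(y)\dee y$. Since $d(y)\le d_r(x)$ and $d_R(x)\le\max\{1,R/r\}d_r(x)$, the estimates \eqref{eq:G1} and \eqref{eq:G2} give
\begin{equation}\label{eq:IR}
I_R(x)\ge c\,\vartheta(x,R)M(x,R),\qquad G^R1(x)\le C\vartheta(x,R).
\end{equation}

Fix $\chi\in C_c^\infty(B_1)$ with $0\le\chi\le1$ and $\chi=1$ on $B_{1/2}$. Define the localized Green function $\Psi_{y,r}(z):=\chi((z-y)/r)G(z,y)$. By the product rule and \eqref{eq:G1},
\begin{equation}\label{eq:cut}
-\Delta\Psi_{y,r}=\delta_y-E_{y,r},\qquad
|E_{y,r}|\le Cr^{-N}\frac{d(y)}{d_r(y)}\one_{B_r(y)}.
\end{equation}
Equivalently, $\Psi_{y,r}=G(\cdot,y)-GE_{y,r}$.

Below, $f$ stands for a truncation $\min\{u_0,n\}\one_{B_n(0)}$, and $W:=W_\tau[f]$. The quantities $M$, $\rho_\tau$, $I_R$ and $P_\tau$ always refer to $u_0$. The function $W$ is bounded, belongs to $L^q$, and satisfies $W=G^1(f-J_\tau f+W)$. So it is of class $C^1$, has bounded Laplacian, and vanishes on $\partial\Omega$ or at infinity. The maximum principle therefore allows comparison with the sub- and supersolutions constructed below. We take $W_\tau[u_0]$ to be the pointwise limit of $W$ as $n\to\infty$, and we fix $x\in\Omega$.

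\subsection{The porous medium case $m>1$}

\emph{Lower bound.} Suppose that $R^2\le\varepsilon\tau M(x,R)^{m-1}$. By \eqref{eq:lin} with $\lambda=R^{-2}$, \eqref{eq:G2} and \eqref{eq:IR},
$$
W_\tau(x)\ge cI_R(x)-C\varepsilon^{\frac1{m-1}}\vartheta(x,R)M(x,R)\ge\frac c2I_R(x),
$$
provided that $\varepsilon=\varepsilon(m,\Omega)$ is small. The supremum over such $R$ gives $W_\tau(x)\ge\frac c2P_{\varepsilon\tau}(x)$.

\emph{Upper bound.} Let $K>1$ be a constant to be chosen, and put $\rho=\rho_{K\tau}(x)$. If $\rho=\infty$, the bound follows from Lemma~\ref{L:G}. Otherwise write $f=f_1+f_2$ with $f_1=f\one_{B_\rho(x)}$. By the definition of $\rho$, the averages $M_2$ of $f_2$ satisfy
$$
M_2(x,R)\le\Bigl(\frac{R^2}{K\tau}\Bigr)^{\frac1{m-1}}\quad\mbox{for all }R>0.
$$
We spread out the mass of $f_2$ without affecting the point $x$. Put
$$
Z(z):=\int\Psi_{y,|y-x|/2}(z)f_2(y)\dee y,\qquad e(z):=\int E_{y,|y-x|/2}(z)f_2(y)\dee y.
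$$
Then $Z\ge0$, $Z(x)=0$, and $Z=Gf_2-Ge$. If $|z-y|<r:=|y-x|/2$, then $r<|z-x|<3r$. In that case $y\in B_{2|z-x|}(x)$ and $d_{2|z-x|}(x)\le8d_r(y)$. So \eqref{eq:cut} yields
$$
|e(z)|\le CM_2(x,2|z-x|)\le CK^{-\frac1{m-1}}\Bigl(\frac{|z-x|^2}{\tau}\Bigr)^{\frac1{m-1}}.
$$
The function $Y(z):=\varepsilon\tau^{-\frac1{m-1}}|z-x|^{\frac{2m}{m-1}}$ satisfies
$$
-\Delta Y+(Y/\tau)^{1/m}=(\varepsilon^{1/m}-C\varepsilon)\Bigl(\frac{|z-x|^2}{\tau}\Bigr)^{\frac1{m-1}}.
$$
We choose $\varepsilon$ small and then $K$ large, so that the right-hand side dominates $|e|$. Then $Gf_1+Z+Y$ is a nonnegative supersolution of \eqref{E} with datum $f$. Evaluating at $x$, we obtain $W(x)\le Gf_1(x)\le P_{K\tau}(x)$. Letting $n\to\infty$ proves \eqref{eq:ell} for $m>1$.

\subsection{The fast diffusion case $m_\Omega<m<1$}

Since $m>m_\Omega$, the function $R\mapsto R^2M(x,R)^{1-m}$ is continuous and nondecreasing, with limits $0$ and $\infty$. Hence $R:=\rho_\tau(x)$ is positive and finite, and
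\begin{equation}\label{eq:bal}
R^2M^{1-m}=\tau,\qquad M:=M(x,R),\qquad P_\tau(x)=I_R(x).
\end{equation}
Write $f=f_1+f_2$ with $f_1=f\one_{B_R(x)}$.

\emph{Upper bound.} Let $W_2:=W_\tau[f_2]$. By comparison, $W\le Gf_1+W_2$. In $\Omega\cap B_R(x)$ we have $\Delta W_2=(W_2/\tau)^{1/m}$. For large $K=K(m,N)$, the Keller--Osserman barrier
$$
K\tau^{\frac1{1-m}}\Bigl(\frac{R}{R^2-|z-x|^2}\Bigr)^{\frac{2m}{1-m}}
$$
is a supersolution of this equation. By \eqref{eq:bal}, it follows that $W_2\le CR^2M$ in $\Omega\cap B_{R/2}(x)$. Green's formula, \eqref{eq:cut} and \eqref{eq:IR} now give
$$
W_2(x)=\int E_{x,R/2}W_2\dee z-\int\Psi_{x,R/2}\,\Delta W_2\dee z\le C\vartheta(x,R)M\le CI_R(x).
$$
Thus $W(x)\le CP_\tau(x)$.

\emph{Lower bound.} Put $\kappa=1/m>1$ and $U=G^Rf_1$. For $0<\theta<1$, let
$$
Y:=\theta U-G^R\bigl[(\theta U/\tau)^\kappa\bigr].
$$
Then $Y\le\theta U$ and $-\Delta Y=\theta f_1-(\theta U/\tau)^\kappa-R^{-2}Y$. So $-\Delta Y+(Y/\tau)^\kappa\le f$ on $\{Y>0\}$, and therefore $Y\le W$.

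The measure $f_1(y)d(y)\dee y$ has mass at most $R^Nd_R(x)M$. By Jensen's inequality,
$$
U(z)^\kappa\le\int G^R(z,y)\Bigl(\frac{R^Nd_R(x)M\,G^R(z,y)}{d(y)}\Bigr)^{\kappa-1}f_1(y)\dee y.
$$
For $y\in B_R(x)$ we have $d_R(x)\le2d_R(y)$. By \eqref{eq:G1} and \eqref{eq:G2}, the quantity in parentheses is at most $CR^2M\,\omega(|z-y|/R)$. Here $\omega(s)=s^{2-N}e^{-cs}$ if $\Omega=\R^N$, and $\omega(s)=s^{1-N}e^{-cs}$ if $\Omega$ is bounded. Since $\omega$ decreases, \eqref{eq:3G} and the Hardy--Littlewood rearrangement inequality give
$$
\int G(x,z)G(z,y)\,\omega\Bigl(\frac{|z-y|}R\Bigr)^{\kappa-1}\dee z\le CR^2G(x,y)\int_0^\infty s\,\omega(s)^{\kappa-1}\dee s.
$$
The last integral is finite exactly when $m>m_\Omega$. Using $G^R\le G$ and \eqref{eq:bal}, we obtain
$$
\tau^{-\kappa}G^R[U^\kappa](x)\le C\tau^{-\kappa}R^{2\kappa}M^{\kappa-1}Gf_1(x)=CGf_1(x).
$$
On the other hand, $U(x)\ge cGf_1(x)$ by \eqref{eq:G2}. Hence $W(x)\ge(c\theta-C\theta^\kappa)Gf_1(x)$. We fix $\theta$ small and let $n\to\infty$, which gives $W_\tau(x)\ge cP_\tau(x)$. This proves \eqref{eq:ell}, and with it Theorem~\ref{T3}.\qed

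\section{Failure in the linear case and for short memory}\label{S6}

\emph{The case $m=1$.} Let $L=-\Delta$ in $\R^N$ and $k=g_{1-\alpha}$. Let $u_0\ge0$ be bounded, nontrivial and compactly supported. By subordination \cite{BM}, for every $\lambda>0$,
$$
\int_{\R^N}e^{\lambda x_1}u(x,t)\dee x=E_{\alpha,1}(\lambda^2t^\alpha)\int_{\R^N}e^{\lambda x_1}u_0\dee x<\infty,
$$
where $E_{\alpha,1}$ is the Mittag-Leffler function. The same moment of $J_\tau u_0=\int_0^\infty e^{-s}e^{s\tau\Delta}u_0\dee s$ is infinite once $\lambda^2\tau\ge1$. So $u(t)\ge cJ_\tau u_0$ holds for no $c,\tau>0$.

\medskip
\emph{The classical derivative.} Let $X$ be a single point, $L=\lambda>0$ and $u_0=1$. For fixed $\tau$ we have $J_\tau1\sim(\lambda\tau)^{-1/m}$ as $\lambda\to\infty$. For fixed $t>0$, the solution of $u'+\lambda u^m=0$ is of order $\lambda^{-1/(m-1)}$ if $m>1$, and it vanishes for large $\lambda$ if $m<1$. So the lower bound in \eqref{eq:main} fails for every choice of clock $\tau(t)$.

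\medskip
\emph{Necessity of long memory.} Assume only (K1), and suppose that the upper bound in \eqref{eq:main} holds for the same one-point problems, uniformly in $\lambda$. By Lemma~\ref{L:ex}, $u(t)\ge1-\lambda(1*\ell)(t)$. Also $J_\tau1\le(\lambda\tau)^{-1/m}$. Hence, for a.e.\ $t$ and all rational $\lambda>0$,
$$
1-\lambda(1*\ell)(t)\le c_3\Bigl(\frac{k(t)}{c_4\lambda}\Bigr)^{1/m}.
$$
Choosing $\lambda(1*\ell)(t)\in[1/4,1/2]$ gives $k(t)(1*\ell)(t)\ge c>0$. Since
$$
(1*k)(t)\,(1*\ell)(t)\le(1*k*\ell)(2t)=2t,
$$
we conclude that
$$
\int_0^tk(s)\dee s\le C\,t\,k(t)\quad\mbox{for a.e. }t>0.
$$
This is the integrated form of (K2), which implies it with $C=1/(1-a)$. In particular, \eqref{eq:main} is false for the tempered kernel $e^{-t}g_{1-\alpha}(t)$.

\end{document}
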